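\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Frob}{Frob}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Orbital Integrals Count Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Hales's theorem that averaged elliptic
orbital integrals are traces of Frobenius on virtual Chow motives.  The
proof uses no motivic integration.  The integral is a finite sum, and
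Hensel's lemma moves the sum to the residue field one digit at a time.
\end{abstract}
\maketitle

\section{Introduction}

Hales proved that the orbital integral of a definable function, averaged
over a compact definable set of elliptic elements, is computed at almost
all places by a single virtual Chow motive \cite{H}.  He splits the group
into double cosets, applies formulas of Cartier and Macdonald, and then
invokes the comparison theorem of Denef and Loeser \cite{DL}.  That
theorem rests on arc spaces, the motivic change of variables formula, and
resolution of singularities.  Later treatments of orbital integrals, such
as \cite{CHL}, use the integration theory of Cluckers and Loeser
\cite{CL}; see \cite{Ha} for an economical account of its $p$-adic part.
That route needs cell decomposition and summation over Presburger sets.
It also introduces denominators $1-q^{-i}$, which Hales's theorem does not
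allow.

This note proves the theorem without either theory of integration.  The
inputs from logic are the two classical quantifier eliminations that also
underlie Hales's proof: that of Pas and that of Ax and Kiefe.  The main
step is Lemma~\ref{lem:digit}, which says that the functions counting
definable subsets of the residue field are closed under summation over one
$p$-adic digit.  Repeated use of it computes the volume of any compact open
definable subset of affine space, and the orbital integral is a combination
of such volumes.  No infinite series occurs.

Several ingredients are borrowed, although we prove them here.  The uniform
bound in Lemma~\ref{lem:bound} is Hales's idea \cite[sec.~2]{H}; compare
\cite[sec.~4.1]{Ha}.  Lemma~\ref{lem:count} is in substance Kiefe's
\cite{K}.  Lemma~\ref{lem:center} combines two known devices.  Roots of
derivatives were used as centers by Cohen \cite{C} and Denef \cite{D}, and
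finite sets were averaged to pick points in balls by Hrushovski and Kazhdan
\cite{HK}; see also \cite{CHR}.  Counting functions are among the
generators of the constructible functions of \cite{CL}.  The point of this
note is that no other generators are needed.

\section{Uniform bounds}

Throughout, $F$ is a nonarchimedean local field with a chosen uniformizer
$\varpi$.  Its ring of integers is $O$, and its residue field $k$ has $q$
elements and characteristic $p$.  A statement holds for \emph{almost all}
$F$ if it holds whenever $p$ lies outside some finite set.  The measure on
$F^d$ gives $O^d$ volume $1$.

Pas's language has sorts for the ring $F$, the ring $k$, and the ordered
group $\Z$ (with $\infty$).  They are joined by the valuation $\ord$ and by
the map $\ac(x)=\varpi^{-\ord x}x \bmod \varpi$, with $\ac(0)=0$.  A
\emph{virtual set} is a formula of this language, regarded as the set it
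defines in each $F$.  A map is \emph{definable} if its graph is a virtual
set.

Let $x,\xi,m$ be tuples of variables of the three sorts.  Pas's quantifier
elimination \cite[Theorem~4.1]{P}, together with the compactness theorem,
says that every formula $\theta(x,\xi,m)$ is equivalent in almost all $F$
to a fixed finite disjunction
\begin{equation}\label{eq:pas}
\bigvee_i\ \psi_i\bigl(\ac P_1(x),\dots,\ac P_s(x),\xi\bigr)\wedge
\lambda_i\bigl(\ord P_1(x),\dots,\ord P_s(x),m\bigr).
\end{equation}
Here $P_j\in\Z[x]$, each $\psi_i$ is a ring formula interpreted in $k$, and
each $\lambda_i$ is a formula of the value group sort.

\begin{lemma}\label{lem:bound}
\textup{(a)} A virtual subset of $k^r$, $r\ge0$, is defined in almost all
$F$ by one ring formula.

\textup{(b)} Let $\theta(m)$ be a formula in one integer variable.  Suppose
that in almost every $F$ it holds for all sufficiently large $m$.  Then a
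single $m\ge1$ satisfies it in almost all $F$.
\end{lemma}

\begin{proof}
There are no variables $x$, so the $P_j$ are integers.  For large $p$, each
is zero or a unit.  Thus $\ord P_j$ is independent of $F$, and $\ac P_j$ is
the image of $P_j$ in $k$.  So \eqref{eq:pas} takes the form
$\bigvee_i\psi_i(\xi)\wedge\lambda_i(m)$.  In (a), each $\lambda_i$ is true
or false independently of $F$.  In (b), the solution set is a union of some
of the fixed sets $\{m:\lambda_i(m)\}$.  There are finitely many such
unions.  Choose $m\ge1$ in all those that contain every large integer.
\end{proof}

\section{Some point counts}

Call a number that depends on $F$ \emph{geometric} if for almost all $F$ it
equals
\begin{equation}\label{eq:geom}
q^{-a}\sum_i c_i\,\#V_i(k),
\end{equation}
for a fixed integer $a$, finitely many fixed $c_i\in\Q$, and fixed affine
schemes $V_i$ of finite type over $\Z$.  Geometric numbers form a
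$\Q$-algebra containing $q$ and $q^{-1}$.

The theorem of Ax and Kiefe \cite{A,K} says that every ring formula
$\phi(\xi)$ is equivalent, in all pseudo-finite fields and hence in all
sufficiently large finite fields, to a fixed Boolean combination of
formulas $\exists t\,(P(\xi,t)=0)$ with $P\in\Z[\xi,t]$ and $t$ a single
variable.

\begin{lemma}\label{lem:count}
The cardinality of a virtual subset of $k^r$ is geometric.
\end{lemma}

\begin{proof}
Let $R$ be the $\Q$-span of the functions $\xi\mapsto\#V_\xi(k)$ on $k^r$,
where $V$ is affine of finite type over $\mathbb{A}^r_\Z$ and $V_\xi$ is
its fiber.  Fiber products make $R$ an algebra, and the sum over $k^r$ of
an element of $R$ is geometric.  By Lemma~\ref{lem:bound}(a) and the
theorem just quoted, it suffices to show that $R$ contains the
characteristic function of the condition ``$P(\xi,\cdot)$ has no root in
$k$.''  Let $e$ bound the degree of $P$.  Let $\nu(\xi)$ be the number of
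roots, and let $\epsilon(\xi)$ be the characteristic function of the locus
where all coefficients of $P(\xi,\cdot)$ vanish.  Both lie in $R$, and the
required function is $(1-\epsilon)\prod_{j=1}^e(1-\nu/j)$.
\end{proof}

\section{A summation formula}

A \emph{counting function} on $F^d$ is a function $x\mapsto\#Z_x$, where
$Z\subset F^d\times k^r$ is a virtual set and $Z_x\subset k^r$ is its
fiber.  To sum such a function over cosets, we need the fiber itself, and
not only its size, to be constant on each coset.  The next lemma arranges
this.  In both lemmas, $x$ is a tuple of valued field variables, $y$ is a
single one, and $n$ is a fixed integer.

\begin{lemma}\label{lem:center}
Let $Z\subset F^d\times F\times k^r$ be a virtual set.  There is a
definable map $c$ such that, for almost all $F$, the point $c(x,y)$ lies in
the coset $B=y+\varpi^nO$ and the fiber $Z_{x,c(x,y)}$ depends only on $x$
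and $B$.
\end{lemma}

\begin{proof}
Write $Z$ in the form \eqref{eq:pas}, with polynomials
$P_1,\dots,P_s\in\Z[x,y]$ of degree at most $e$, where $s,e\ge1$.  Assume
$p>se^2$.  Let $C_x$ be the set of all roots in $F$ of those polynomials
$\partial_y^iP_j(x,\cdot)$, $i\ge0$, that are not identically zero.  It has
at most $se^2$ elements.  Put
\[
c(x,y)=\begin{cases}
\text{the average of } B\cap C_x&\text{if }B\cap C_x\ne\emptyset,\\
y&\text{otherwise.}
\end{cases}
\]
This map is definable because $\#C_x$ is bounded.  The average lies in $B$
because the number of points averaged is a unit, and it depends only on $x$
and $B$.

Now suppose that $B\cap C_x=\emptyset$.  By \eqref{eq:pas}, it is enough to
show that $\ord P_j(x,\cdot)$ and $\ac P_j(x,\cdot)$ are constant on $B$.
We may assume $P_j(x,\cdot)\ne0$.  Write
\[
P_j(x,y+\varpi^nu)=b\,Q(u),
\]
where $b\in F^\times$ and $Q\in O[u]$ has nonzero reduction $\bar Q$.  Let
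$\delta=\deg\bar Q$, so that $\delta<p$.  If $\delta\ge1$, the reduction of
the derivative $Q^{(\delta-1)}$ has degree exactly one.  By Hensel's lemma,
$Q^{(\delta-1)}$ has a root $u\in O$.  Then $y+\varpi^nu\in B\cap C_x$, a
contradiction.  So $\bar Q$ is a nonzero constant, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:digit}
Let $\mu(x,y)$ be a counting function that, for almost all $F$, depends
only on $x$ and $y+\varpi^{n+1}O$.  Then
\[
\sum_{z\in\varpi^nO/\varpi^{n+1}O}\mu(x,y+z)
\]
agrees with a counting function for almost all $F$.
\end{lemma}

\begin{proof}
Write $\mu(x,y)=\#Z_{x,y}$, and take $c$ from Lemma~\ref{lem:center} with
$n+1$ in place of $n$.  Replacing $Z_{x,y}$ by $Z_{x,c(x,y)}$ does not
change $\mu$.  So we may assume that the set $Z_{x,y}$ depends only on $x$
and $y+\varpi^{n+1}O$.

For $z\in\varpi^nO$, let $\rho(z)$ be $\ac z$ if $\ord z=n$, and $0$
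otherwise.  The map $\rho$ is definable and induces a bijection
$\varpi^nO/\varpi^{n+1}O\to k$.  Define a virtual set $Z'$ by
\[
Z'_{x,y}=\{(\xi,\eta)\in k\times k^r:\ \exists z\
(\ord z\ge n\ \wedge\ \rho(z)=\xi\ \wedge\ \eta\in Z_{x,y+z})\}.
\]
The fiber of $Z'_{x,y}$ over $\xi=\rho(z)$ is exactly $Z_{x,y+z}$.  Hence
$\#Z'_{x,y}$ is the given sum.
\end{proof}

\begin{thm}\label{thm:volume}
If a virtual set $W\subset F^d$ is compact and open for almost all $F$,
then $\vol(W)$ is geometric.
\end{thm}

\begin{proof}
In almost every $F$, all large $N$ satisfy
\[
W\subset\varpi^{-N}O^d\quad\text{and}\quad W+\varpi^NO^d=W.
\]
By Lemma~\ref{lem:bound}(b), we may fix one such $N$ for almost all $F$.
The characteristic function $1_W$ is a counting function, with $r=0$.
Apply Lemma~\ref{lem:digit} with $n=N-1,N-2,\dots,-N$ in the first
coordinate, and then in each of the other coordinates.  We obtain a virtual
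set $Z$ such that
\[
\#Z_x=\sum_{z\in(\varpi^{-N}O/\varpi^NO)^d}1_W(x+z).
\]
At $x=0$ this gives $\vol(W)=q^{-Nd}\,\#Z_0$, which is geometric by
Lemma~\ref{lem:count}.
\end{proof}

\section{The Main Result}

We recall the setting of \cite[sec.~5]{H}.  Let $G$ be a split reductive
group over $\Q$, with Lie algebra $\g$.  We identify $\g$ with affine space
by a rational basis.  After finitely many primes are inverted, the groups
and embeddings below extend to smooth group schemes and closed embeddings.
Give $K=G(O)$ the volume $q^{-\dim G}\#G(k)$, and give $\g(O)$ volume~$1$.

A virtual subset of $\g$ is \emph{stable} if in almost every $F$ it is
invariant under translation by $\varpi^m\g(O)$ for some $m$.  (Hales
expresses this condition through pseudo-finite fields.)  Let $f$ be a
$\Q$-linear combination of characteristic functions of stable virtual sets.
Let $E\subset\g(O)$ be a stable virtual set of regular semisimple elliptic
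elements.  Thus $E$ is compact and open, and no element of $E$ lies in a
proper parabolic subalgebra defined over $F$.

Two conventions are left implicit in \cite{H}.  First, let $A$ be the
maximal central torus of $G$.  The integrand of an orbital integral is
invariant under $A(F)$, which is noncompact unless $A$ is trivial.  So the
integral is taken over $G(F)/A(F)$.  By Hilbert's Theorem~90 this is
$H(F)$, where $H=G/A$ is split semisimple.  We normalize $dh$ by the same
rule, $\vol H(O)=q^{-\dim H}\#H(k)$.  If $G$ is semisimple, then $H=G$.
Second, the support of $f$ must be restricted, since $f=1$ gives a
divergent integral.  We assume only the following.

\begin{cond}\label{cond:support}
For almost all $F$, the conjugates of elements of $E$ at which $f$ is
nonzero form a bounded subset of $\g(F)$.
\end{cond}

This holds for every compactly supported $f$.  It also holds whenever only
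finitely many double cosets contribute to the integral, which is the
starting point of Hales's proof.  Example~\ref{ex} shows that the theorem
fails if we assume only that the integral converges.

A \emph{virtual Chow motive} is an element of the ring
$K_0^v(\operatorname{Mot}_{\Q,\bar\Q})_{\mathrm{loc},\Q}$ of \cite{DL}.
This ring is spanned over $\Q$ by the elements $\LL^{-a}[V_\Q]$, where $V$
is separated of finite type over $\Z$ and $\LL=[\mathbb{A}^1]$.  We need
only one fact about it, the Grothendieck trace formula (see \cite{De} and
\cite[sec.~3.3]{DL}).  If $v$ is a finite place of a number field, with
residue field $k$ of characteristic outside a finite set depending on $V$,
then
\begin{equation}\label{eq:trace}
\trace(\Frob_v,\LL^{-a}[V_\Q])=q^{-a}\,\#V(k).
\end{equation}

\begin{thm}[Hales]\label{thm:main}
For $f$ and $E$ as above, the number
\[
I_F=\vol(K)\int_E\int_{H(F)}f(\Ad(h^{-1})X)\,dh\,dX
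\]
is geometric.  Consequently, there are a virtual Chow motive $M(f,E)$ over
$\Q$ and a finite set $S$ of primes such that
\[
I_{L_v}=\trace(\Frob_v,M(f,E))
\]
for every number field $L$ and every finite place $v$ of $L$ whose residual
characteristic is not in $S$.
\end{thm}

\begin{rem}
The fields $L_v$ may be arbitrarily ramified, and the same expression
\eqref{eq:geom} gives $I_F$ for $F=\mathbb{F}_q((t))$.  It is enough to
impose the hypotheses on the fields $L_v$, as Hales does.  Indeed, they are
sentences of Pas's language, so for large $p$ their truth depends only on
$k$ by Lemma~\ref{lem:bound}(a), and every finite field is the residue
field of some $L_v$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The values of $f$ lie in a fixed finite subset of $\Q$, and $\vol(K)$ is
geometric.  So it suffices to show, for each rational $b\ne0$, that the
virtual set
\[
W=\{(X,h)\in E\times H(F):\ f(\Ad(h^{-1})X)=b\}
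\]
has geometric volume.  This set is open and closed in $\g(F)\times H(F)$.

We first check the standard fact that $W$ is compact.  If it is not, take
$(X_i,h_i)\in W$ with $h_i$ leaving every compact set.  By the Cartan
decomposition, $h_i=\kappa_it_i\kappa_i'$, where
$\kappa_i,\kappa_i'\in H(O)$, the $t_i$ lie in a fixed split maximal torus,
and $\ord\alpha(t_i)\ge0$ for all simple roots $\alpha$.  Since $H$ is
semisimple, we can pass to a subsequence on which
$\ord\alpha(t_i)\to\infty$ for one simple root $\alpha$.  We may also
assume that $Y_i=\Ad(\kappa_i^{-1})X_i$ converges to a conjugate $Y$ of an
element of $E$.  By Condition~\ref{cond:support}, the sequence
$\Ad(t_i^{-1})Y_i=\Ad(\kappa_i'h_i^{-1})X_i$ is bounded.  If a positive
root $\beta$ involves $\alpha$, then $\beta(t_i)\to0$, so the component of
$Y$ in the root space $\g_\beta$ vanishes.  Thus $Y$ lies in a proper
parabolic subalgebra, contrary to ellipticity.

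Next we thicken $W$ to an open subset of affine space.  Embed the
semisimple group $H$ in $SL_n$ over $\Q$.  For $m\ge1$, put
\[
\Gamma_m=1+\varpi^mM_n(O),\qquad K_m=H(F)\cap\Gamma_m.
\]
Since $W$ is compact and open, for all large $m$ it is invariant under
right translation by the group $\varpi^m\g(O)\times K_m$.  By
Lemma~\ref{lem:bound}(b), we may fix one such $m$ for almost all $F$.  Then
$W$ is a finite disjoint union of cosets $(X+\varpi^m\g(O))\times hK_m$.
The virtual set
\[
W'=\{(X,h\gamma):\ (X,h)\in W,\ \gamma\in\Gamma_m\}
\subset\g(F)\times M_n(F)
\]
is the union of the corresponding sets $(X+\varpi^m\g(O))\times h\Gamma_m$,
so it is compact and open.  These sets are again disjoint, because
$H(F)\cap\Gamma_m=K_m$.

By smoothness, $K_m$ has index $q^{(m-1)\dim H}\#H(k)$ in $H(O)$, so $hK_m$
has volume $q^{-m\dim H}$.  Since $\det h=1$, the set $h\Gamma_m$ has
additive volume $q^{-mn^2}$ in $M_n(F)$.  Therefore
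\[
\vol(W)=q^{m(n^2-\dim H)}\vol(W'),
\]
which is geometric by Theorem~\ref{thm:volume}.

Finally, write $I_F$ in the form \eqref{eq:geom}.  By \eqref{eq:trace}, we
may take
\[
M(f,E)=\LL^{-a}\sum_ic_i\,[(V_i)_\Q].\qedhere
\]
\end{proof}

The following example is not used in the proof.  It explains why
Condition~\ref{cond:support} belongs in the statement.

\begin{ex}\label{ex}
Let $G=PGL_3$ and $p>3$, and identify $\g$ with $\mathfrak{sl}_3$.  Write
the characteristic polynomial as $t^3+\sigma_2t-\sigma_3$.  Let
$U\subset O^2$ be the set of $\sigma=(\sigma_2,\sigma_3)$ for which it is
irreducible modulo $\varpi$.  Then $\vol(U)=(1-q^{-2})/3$.  Take
$E=\g(O)\cap\sigma^{-1}(U)$.  Let $D_m$ be the set of $Y=(y_{ij})\in\g(F)$
with $\ord y_{12}=\ord y_{23}=-m$ and all other entries integral.  Let $f$
be the characteristic function of the stable virtual set
$D_5\cup D_{10}\cup D_{15}\cup\cdots$.

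If $\sigma(Y)\in U$, then $O[Y]$ is the ring of integers of an unramified
cubic extension, so $Y$ preserves exactly one lattice up to scaling.  Hence
$\{h:\Ad(h)Y\in E\}$ is a single coset of $K$.  On $D_m$, with the other
entries fixed, the map
$(y_{21},y_{31})\mapsto(\varpi^m\sigma_2,\varpi^{2m}\sigma_3)$ is affine
over $O$, and its linear part is diagonal and invertible modulo $\varpi$.
So $D_m\cap\sigma^{-1}(U)$ has volume
$q^{2m}(1-q^{-1})^2\,q^{-3m}\vol(U)$.  Summing over $m$ gives
\[
I_F=\vol(K)^2\,\frac{(1-q^{-1})^2(1-q^{-2})}{3(q^5-1)},
\qquad \vol(K)=(1-q^{-2})(1-q^{-3}).
\]
The polynomial factor $q^4+q^3+q^2+q+1$ does not cancel, so the
prime-to-$p$ part of the denominator of $I_F$ is unbounded as $p$ grows.
By \eqref{eq:trace}, no virtual Chow motive has these traces.
\end{ex}

\section{Effective Calculations}

The construction also gives an algorithm, as does that of
\cite[sec.~6]{H}.

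\begin{thm}
The integer $a$, the coefficients $c_i$, and equations for the schemes
$V_i$ in $M(f,E)$ can be computed from a presentation of $G$ and formulas
for $f$ and $E$.
\end{thm}

\begin{proof}
Both quantifier eliminations hold in recursively axiomatized theories:
Henselian fields of residual characteristic zero with an angular component,
and pseudo-finite fields.  So the equivalent formulas can be found by
enumerating proofs.  The choices in Lemma~\ref{lem:bound} are effective
because Presburger arithmetic is decidable.  Every other step writes down
an explicit formula or fiber product.
\end{proof}

\end{document}
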